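\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Convergence to self-similarity for a porous medium equation with critical weighted absorption: optimal conditions and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-negative solutions to
\[
\partial_tu=\Delta u^m-q(x)u^m,\quad (t,x)\in(0,\infty)\times\RN,
\]
with $m>1$ and a locally bounded weight $q\ge0$. For $q=|x|^\sigma$, Iagar and Lauren\c{c}ot proved convergence to a separate variables solution when $\sigma>N(m-1)/(m+1)$ and the initial condition is bounded with finite energy. We prove it for every $\sigma>0$ and every non-trivial initial condition, and in $L^r$ exactly when $r>N(m-1)/\sigma$. For a general weight, uniform convergence for all data is equivalent to the compactness of the resolvent of $-\Delta+q$, and convergence in $L^r$ is characterized by the torsion function of this operator. The error is bounded from above and below in terms of the Green potential of the initial condition. For power weights and compactly supported data we find its order at every point. It decays like $t^{-1/m}(\ln t)^\gamma$ on compact sets, with an explicit $\gamma$, but only like a power of $\ln t$ in $L^r$, with an explicit constant.
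\end{abstract}

\section{Introduction}

This paper deals with the behavior as $t\to\infty$ of non-negative solutions to
\begin{subequations}\label{CP}
\begin{align}
\partial_tu&=\Delta u^m-q(x)u^m,\quad (t,x)\in(0,\infty)\times\RN,\label{eq1}\\
u(0,x)&=u_0(x),\quad x\in\RN,
\end{align}
\end{subequations}
under the standing assumptions
\begin{equation}\label{range}
N\ge1,\qquad m>1,\qquad q\in L^\infty_{\rm loc}(\RN),\qquad q\ge0.
\end{equation}
The model weight is $q(x)=|x|^\sigma$. In the family $\partial_tu=\Delta u^m-|x|^\sigma u^p$, the exponent $p=m$ lies between the range $p>m$, studied in \cite{IM25}, and the range $1<p<m$, whose self-similar solutions are classified in \cite{IM26}. When $p=m$ and $\sigma=0$, a rescaling leads to a degenerate Fisher-KPP equation, and compactly supported solutions develop traveling fronts \cite{KR04,G20}. The logarithmic delay of such fronts in several dimensions is established in \cite{DQZ20} for the logistic reaction term.

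Iagar and Lauren\c{c}ot \cite{IL26} discovered a different behavior for
\[
q(x)=|x|^\sigma,\qquad \sigma>\sigma_0:=\frac{N(m-1)}{m+1}.
\]
If $u_0\not\equiv0$ is bounded and $u_0^{m+1}+|\nabla u_0^m|^2+|x|^\sigma u_0^{2m}$ is integrable, they show that $[(m-1)t]^{1/(m-1)}u(t)$ converges in $L^r(\RN)$, $r\in[m+1,\infty]$, to a profile $\varphi$ independent of $u_0$. This profile is also an upper bound, so it plays the role of the \emph{friendly giant} known for bounded domains \cite{AP81} and for manifolds with very negative curvature \cite{GMV19}. Their proof is variational. They show that no profile with finite energy exists for $\sigma\le\sigma_0$, and they expect that profiles with infinite energy do. To our knowledge, the range $0<\sigma\le\sigma_0$ has remained open, and no rate of convergence is known for any $\sigma>0$.

We show that the threshold for the dynamics is $\sigma=0$. More generally, we determine all weights satisfying \eqref{range} for which the convergence holds in a given Lebesgue space. We also remove the assumptions on $u_0$ and obtain rates.

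\paragraph*{Notation.} We set $B_R:=B(0,R)$ and
\[
L:=-\Delta+q,\qquad \lambda:=\frac{m-1}{m},\qquad \tau(t):=[(m-1)t]^{1/(m-1)},
\]
so that $(1/\tau)'=-\tau^{-m}$. Solutions to homogeneous Dirichlet problems in $B_R$ are always extended by zero. Let $G_R$ be the inverse of $L$ in $B_R$ with homogeneous Dirichlet conditions. The \emph{Green potential} of a measurable function $f\ge0$ and the \emph{torsion function} of $L$ are
\[
Gf:=\lim_{R\to\infty}G_R(\min\{f,R\}),\qquad w:=G1.
\]
These monotone limits may be infinite.

An \emph{initial condition} is any measurable function $u_0:\RN\to[0,\infty]$ which does not vanish almost everywhere. Let $u_R$ solve \eqref{eq1} in $B_R$ with zero boundary values and $u_R(0)=\min\{u_0,R\}$. By \emph{the} solution to \eqref{CP} we mean the minimal solution $u:=\lim_{R\to\infty}u_R$. When $w$ is finite, every bounded weak solution is minimal, and this covers the solutions of \cite{IL26}. Proposition~\ref{prop.class} extends this to a growth class which is optimal for power weights.

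\paragraph{Main results.} In the time variable $s=\ln\tau(t)$, the rescaled function
\[
v(t,x):=\tau(t)u(t,x)
\]
solves
\begin{equation}\label{eq2}
\partial_sv=\Delta v^m-qv^m+v.
\end{equation}
It differs from the rescaled function of \cite{IL26} by a factor $1+O(1/t)$. The stationary solutions to \eqref{eq2} are the $m$-th roots of the non-negative, locally bounded solutions to
\begin{equation}\label{EE}
LV=V^{1/m}.
\end{equation}
By \cite{BO86}, Eq.~\eqref{EE} has a unique positive bounded solution $V_R\in H_0^1(B_R)$. These functions increase with $R$, and we define
\[
V:=\lim_{R\to\infty}V_R,\qquad \varphi:=V^{1/m}.
\]

\begin{theorem}\label{th.stat}
Either $\varphi\equiv\infty$, or $\varphi$ is the smallest positive stationary solution to \eqref{eq2}. Moreover,
\begin{itemize}
\item[$\triangleright$] there is $C_0>0$ depending only on $N$ and $m$ such that
\begin{gather}
\lambda w\le\varphi^{m-1}\le\|w\|_\infty^{1/m}w^\lambda,\label{pointwise}\\
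\big|\{\varphi^{m-1}>a\}\big|\le C_0\big|\{C_0w>a\}\big|,\quad a>0;\label{distrib}
\end{gather}
\item[$\triangleright$] if $w$ is bounded, then $\varphi$ is the only non-trivial bounded stationary solution;
\item[$\triangleright$] if $q=|x|^\sigma$ with $\sigma>0$, then $w$ is bounded, $\varphi\in C^2(\RN)$ is radially symmetric and non-increasing, and
\begin{equation}\label{tail}
|x|^{\sigma/(m-1)}\varphi(x)=1+O(|x|^{-\sigma-2})\quad\text{as }|x|\to\infty.
\end{equation}
\end{itemize}
\end{theorem}

The next result gives necessary and sufficient conditions for convergence.

\begin{theorem}\label{th.conv}
For every initial condition, $v(t)\le\varphi$ for $t>0$, and $v(t)$ increases to $\varphi$ locally uniformly as $t\to\infty$. For $r\in(0,\infty]$, the following are equivalent:
\begin{itemize}
\item[(a)] $\varphi\in L^r(\RN)$ and $\|v(t)-\varphi\|_r\to0$ for every initial condition;
\item[(b)] $v(t)$ has a limit in $L^r(\RN)$ for some bounded, compactly supported initial condition;
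\item[(c)] $w\in L^{r/(m-1)}(\RN)$ if $r<\infty$, and $w(x)\to0$ as $|x|\to\infty$ if $r=\infty$.
\end{itemize}
For $r=\infty$, they hold if and only if $L$ has compact resolvent in $L^2(\RN)$. For $q=|x|^\sigma$ with $\sigma\ge0$, they hold if and only if
\begin{equation}\label{opt.range}
\sigma>0\quad\text{and}\quad r>\frac{N(m-1)}{\sigma}.
\end{equation}
\end{theorem}

Thus $\sigma>\sigma_0$ is the condition for the particular exponent $r=m+1$ to satisfy \eqref{opt.range}. Uniform convergence does not even require $q$ to tend to infinity: it holds for $q=x_1^2x_2^2$ in $\mathbb{R}^2$, for which the resolvent is compact \cite{S83}.

To measure the error when $\varphi$ is finite, we introduce
\[
T(x):=\frac1{m-1}\left(\frac{\varphi^m(x)}{Gu_0(x)}\right)^{m-1},\qquad
\rho_k(t):=\big\|\varphi^{m-1}\ind_{\{T\ge t\}}\big\|_k.
\]
The function $T$ acts as an arrival time. The error in the pressure $v^{m-1}$ is governed by the part of the profile which has not yet been reached.

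\begin{theorem}\label{th.rate}
Assume that $\varphi$ is finite and let $k\in[m/(m-1),\infty]$. For every initial condition, $t>0$, $t_0>0$ and $\eps\in(0,1)$,
\begin{equation}\label{rate}
(1-\eps)\rho_k\Big(\frac t{\eps^m}\Big)\le\big\|\varphi^{m-1}-v^{m-1}(t)\big\|_k
\le\frac1{1-\eps}\Big(k^{1/k}\rho_k(t_0)+\frac{t_0}{\eps^mt}\|\varphi^{m-1}\|_k\Big),
\end{equation}
where $k^{1/k}:=1$ for $k=\infty$. Furthermore, $v(t)/\varphi\to1$ uniformly in $\RN$ if and only if $T$ is bounded, and in that case $\|1-v(t)/\varphi\|_\infty=O(1/t)$.
\end{theorem}

For instance, let $\varphi^{m-1}\in L^k(\RN)$ and $\rho_k(t)\sim c(\ln t)^{-a}$ with $a,c>0$. The choice $t_0=t(\ln t)^{-a-1}$ shows that all cluster points of the error divided by $\rho_k(t)$ lie in $[1,k^{1/k}]$. For $k=\infty$ this is an exact equivalent. If $\rho_k$ decays like a power of $t$, the two sides of \eqref{rate} need not have the same order. The rate $1/t$ in the last statement is the one known for bounded domains \cite{AP81,BSV15}.

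For power weights we can describe the error at every point. Set
\begin{equation}\label{ybg}
y:=\frac{2|x|^{(\sigma+2)/2}}{\sigma+2},\qquad
b:=\frac{2(m-1)(N-1)-(3m+1)\sigma}{2(m-1)(\sigma+2)},\qquad
\gamma:=\frac{2m-1}{m}\,b,
\end{equation}
and
\[
\mathcal{E}(t,x):=t^{-1/m}(\ln t)^\gamma(1+y)^{-b}e^{\lambda y}.
\]

\begin{theorem}\label{th.power}
Let $q=|x|^\sigma$ with $\sigma>0$ and let $u_0$ be a bounded, compactly supported initial condition. There are $C>c>0$ and $t_*>1$ such that
\begin{equation}\label{twosided}
\big(1-C\mathcal{E}(t,x)\big)_+\le\left(\frac{v(t,x)}{\varphi(x)}\right)^{m-1}\le\big(1-c\mathcal{E}(t,x)\big)_+,\quad t\ge t_*,\ x\in\RN.
\end{equation}
The lower bound holds for every initial condition, with $C$ and $t_*$ depending on it.
\end{theorem}

\begin{corollary}\label{cor.power}
Let $q=|x|^\sigma$ with $\sigma>0$ and let $u_0$ be a bounded, compactly supported initial condition. Then, as $t\to\infty$,
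\begin{itemize}
\item[$\triangleright$] for $N(m-1)/\sigma<r\le\infty$,
\[
\|v(t)-\varphi\|_r\sim c_r\left(\frac{(\sigma+2)\ln t}{2(m-1)}\right)^{-\frac2{\sigma+2}\left(\frac\sigma{m-1}-\frac Nr\right)},
\]
where $c_r^r:=N|B_1|/\big(\frac{r\sigma}{m-1}-N\big)$ for $r<\infty$ and $c_\infty:=1$;
\item[$\triangleright$] on each compact set, $\varphi-v(t)$ lies between two positive multiples of $t^{-1/m}(\ln t)^\gamma$;
\item[$\triangleright$] on the boundary of $\{u(t)>0\}$, one has $y=\dfrac{\ln t}{m-1}-b\ln\ln t+O(1)$.
\end{itemize}
The upper bounds in the first two statements hold for every initial condition.
\end{corollary}

Our proofs use no energy. We work instead with the potential $Gu(t)$, whose time derivative is $-u^m$. This device goes back to Pierre \cite{P82}, and Bonforte and V\'azquez \cite{BV15} combined it with the B\'enilan-Crandall inequality to obtain pointwise bounds. Its advantage here is that $Gu_0$ is positive everywhere, even when $u_0$ has compact support. It therefore dominates a multiple of any compactly supported subsolution to \eqref{EE}. The subsolutions $V_R$ give the convergence, and subsolutions adapted to the level sets of $T$ give Theorem~\ref{th.rate}. Theorem~\ref{th.power} relies on barriers modeled on the explicit traveling wave $(1-e^{\lambda(x-s)})_+^{1/(m-1)}$ of the case $N=1$, $q=1$, see \cite{N80,KR04}.

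On the elliptic side, the construction of $V$ and the bounds \eqref{pointwise} follow Brezis and Kamin \cite{BK92}. The link between compact embeddings and torsion functions is due to Bucur and Buttazzo \cite{BB12}, see also \cite{BR17}. Integrability criteria for sublinear equations which correspond to the range $r>1$ are proved by Verbitsky \cite{Ve17}. The estimate \eqref{distrib} lets us treat all $r>0$.

Section~\ref{sec.aux} collects comparison results. Section~\ref{sec.stat} is concerned with the profile and proves Theorem~\ref{th.stat}, except for uniqueness. That point and Theorems~\ref{th.conv} and~\ref{th.rate} are proved in Section~\ref{sec.conv}. The barriers for power weights are built in Section~\ref{sec.power}.

\section{Auxiliary results}\label{sec.aux}

\subsection{Elliptic tools}

We use freely the maximum principles, the Harnack inequality and the regularity theory for $L$, see \cite{GT01}. A function is called \emph{regular} if it belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$. Subsolutions and supersolutions to \eqref{EE} are non-negative continuous functions in $H^1_{\rm loc}$ which satisfy the corresponding inequality weakly. Since $V_R\in C^1(\overline B_R)$ has a non-positive outer normal derivative, its extension by zero is a subsolution in $\RN$.

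\begin{lemma}\label{lem.ell}
\begin{itemize}
\item[(a)] Let $\Omega$ be a ball or an annulus and let $f,g\in H^1(\Omega)\cap C(\overline\Omega)$ be a subsolution and a supersolution to \eqref{EE}, respectively. If $\min g>0$ and $f\le g$ on $\partial\Omega$, then $f\le g$ in $\Omega$.
\item[(b)] Let $f\in L^\infty(B_R)$ and $g\in H^1(B_R)$ be non-negative, with $Lg\ge0$. If $G_Rf\le g$ a.e.\ on $\{f>0\}$, then $G_Rf\le g$ in $B_R$.
\item[(c)] Let $f\ge0$ and $g>0$ be regular in an open set, with $Lg\ge0$. If $H\in C^1([0,\infty))$ is convex and $H(0)=0$, then
\begin{equation}\label{kato}
L\big(gH(f/g)\big)\le H'(f/g)\,Lf.
\end{equation}
If $f$ is also a subsolution to \eqref{EE}, then $(f^\lambda-g^\lambda)_+^{1/\lambda}$ is a subsolution which does not exceed $(f-g)_+$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $M:=\max(f/g)>1$. Then $Lf\le(Mg)^{1/m}\le L(M^{1/m}g)$. The maximum principle gives $f\le M^{1/m}g$, which contradicts the definition of $M$.

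(b) Test $L(G_Rf-g)\le f$ with $(G_Rf-g)_+\in H_0^1(B_R)$. The right-hand side vanishes, and hence so does the test function.

(c) For smooth $H$ and $z=f/g$,
\[
L\big(gH(z)\big)=H'(z)Lf+\big(H(z)-zH'(z)\big)Lg-gH''(z)|\nabla z|^2,
\]
and the last two terms are non-positive. Approximating $H$ in $C^1_{\rm loc}$ gives \eqref{kato}. Now take $H(z)=(z^\lambda-1)_+^{1/\lambda}$. Then $H'(z)=(1-z^{-\lambda})_+^{1/(m-1)}$ is continuous, non-decreasing and at most $1$, so $H(z)\le(z-1)_+$. Also $H(z)=zH'(z)^m$, so $H'(z)f^{1/m}=(gH(z))^{1/m}$. The last statement follows.
\end{proof}

\subsection{Minimal solutions}

Since $q$ is bounded and non-negative in $B_R$, the classical theory of the Dirichlet problem applies to \eqref{eq1}. We refer to \cite{ACP82} and \cite[Chapters~5 and~6]{Va07}, and to \cite{PV93} for continuity. We need two facts.
\begin{itemize}
\item[$\triangleright$] For bounded non-negative initial values and zero boundary values, there is a unique bounded weak solution. It belongs to $C([0,\infty),L^1(B_R))$, is continuous in $(0,\infty)\times B_R$, and its $m$-th power belongs to $L^2_{\rm loc}([0,\infty),H_0^1(B_R))$.
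\item[$\triangleright$] A bounded non-negative weak subsolution and supersolution which are ordered on the parabolic boundary of $(t_1,t_2)\times B_R$ are ordered inside.
\end{itemize}
In particular, $u_R$ increases with $R$, so $u$ is well defined and $u(t)$ is lower semicontinuous. If $u_0$ is bounded with compact support, comparison with a Barenblatt solution shows that $u(t)$ has compact support.

\begin{lemma}\label{lem.basic}
The function $t\mapsto v(t,x)$ is non-decreasing, and
\begin{gather}
v(t)\le\varphi,\qquad v^m(t)\le\tau(t)Gu_0,\qquad t>0,\label{upper}\\
G_Ru_R(t)=\int_t^\infty u_R^m(t')\,dt',\qquad t\ge0.\label{pot}
\end{gather}
\end{lemma}

\begin{proof}
For $\alpha>1$, the solution $\alpha u_R(\alpha^{m-1}t)$ lies above $u_R(t)$. This is the monotonicity of \cite{BC81}. Since $V_{R+1}$ is bounded away from zero in $B_R$, comparison gives $u_R(t)\le V_{R+1}^{1/m}/\tau(t+t_0)$ for small $t_0>0$. Hence $v\le\varphi$, and $u_R(t)\to0$ uniformly as $t\to\infty$. Applying $G_R$ to the equation yields $\partial_tG_Ru_R=-u_R^m$, and \eqref{pot} follows. Finally, we take $t=0$ in \eqref{pot}, let $R\to\infty$ and use the monotonicity of $v$:
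\[
Gu_0=\int_0^\infty u^m(t')\,dt'\ge v^m(t)\int_t^\infty\tau^{-m}(t')\,dt'=\frac{v^m(t)}{\tau(t)}.\qedhere
\]
\end{proof}

When $\varphi$ is finite, \eqref{upper}, the local energy estimate and \cite{PV93} show that $u$ is a continuous weak solution for $t>0$. We next check that all solutions of moderate growth are minimal.

\begin{proposition}\label{prop.class}
Let $h>0$ be regular in $\RN$ with $Lh\ge0$, and let $u_0\in L^\infty_{\rm loc}(\RN)$. Let $\tilde u\in L^\infty_{\rm loc}([0,\infty)\times\RN)$ be a non-negative weak solution to \eqref{CP} such that $\tilde u^m=o(h)$ as $|x|\to\infty$, uniformly for bounded $t$. Then $\tilde u=u$.
\end{proposition}

\begin{proof}
Let $\hat u_R$ solve the homogeneous Dirichlet problem in $B_R$ with initial value $u_0$. Then $\hat u_R\le\tilde u$, and $u_R\le\hat u_R\le u_{R'}$ for large $R'$, so $\hat u_R\to u$. For $t>0$, the function $D:=\int_0^t(\tilde u^m-\hat u_R^m)\,dt'\ge0$ satisfies $LD=\hat u_R(t)-\tilde u(t)\le0$ in $B_R$. Given $\eps>0$, for all large $R$ we have $D\le\eps h$ on $\partial B_R$, and hence in $B_R$. Let $R\to\infty$ and then $\eps\to0$.
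\end{proof}

If $w$ is finite, then $Lw=1$ (see Section~\ref{sec.constr}), and the choice $h=|x|^2+2Nw$ covers all bounded solutions. For $q=|x|^\sigma$ one may take $h=y^{-\nu}I_\nu(y)$, where $I_\nu$ is the modified Bessel function of order $\nu=(N-2)/(\sigma+2)$. This function solves $Lh=0$ and grows like $y^{-\nu-1/2}e^y$. The condition $o(h)$ cannot be relaxed to $O(h)$, because $h^{1/m}$ is a time-independent solution to \eqref{eq1} and thus violates \eqref{upper}.

\subsection{Comparison of potentials}

The following lower bound is the basis of Section~\ref{sec.conv}.

\begin{lemma}\label{lem.pot}
Let $\Xi$ be a compactly supported subsolution to \eqref{EE} in $\RN$ such that $\Xi\le\tau(t_0)Gu_0$ for some $t_0>0$. Then
\[
\int_t^\infty u^m(t',x)\,dt'\ge\frac{\Xi(x)}{\tau(t+t_0)},\quad t>0,\ x\in\RN.
\]
\end{lemma}

\begin{proof}
Fix $t_1>t_0$ and set $W_R(t):=G_Ru_R(t)$. This function is continuous on $[0,\infty)\times\overline B_R$, because $u_R\in C([0,\infty),L^p(B_R))$ for all $p<\infty$. By the strong maximum principle $Gu_0>0$, so $Gu_0>\Xi/\tau(t_1)$ everywhere. Since $W_R(0)$ increases to $Gu_0$ and $\Xi$ has compact support, we have $W_R(0)\ge\Xi/\tau(t_1)$ and $\operatorname{supp}\Xi\subset B_R$ for large $R$. For such $R$ and $\eps>0$, the function
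\[
D(t,x):=\frac{\Xi(x)}{\tau(t+t_1)}-W_R(t,x)
\]
satisfies $D<\eps(1+t)$ at $t=0$ and on $\partial B_R$.

Suppose that equality is reached for the first time at $(t_*,x_*)\in(0,\infty)\times B_R$. Then $\partial_tD(t_*,x_*)\ge\eps$, which by \eqref{pot} means that
\[
u_R^m(t_*,x_*)\ge\frac{\Xi(x_*)}{\tau^m(t_*+t_1)}+\eps.
\]
By continuity, there is $\delta>0$ such that, near $x_*$, we have $D(t_*)>0$ and
\[
LD(t_*)\le\frac{\Xi^{1/m}}{\tau(t_*+t_1)}-u_R(t_*)\le-\delta.
\]
Thus $\Delta D(t_*)\ge\delta$ weakly near the maximum point $x_*$ of $D(t_*)$, which contradicts the mean value inequality. Therefore $D<\eps(1+t)$ everywhere. We use \eqref{pot} and $u_R\le u$, and let $\eps\to0$ and $t_1\to t_0$.
\end{proof}

\section{Stationary solutions}\label{sec.stat}

We first compare $\varphi$ with $w$ pointwise, then in measure, and finally specialize to power weights.

\subsection{Existence and pointwise bounds}\label{sec.constr}

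\begin{proposition}\label{prop.ex}
Either $V\equiv\infty$, or $V$ is a regular positive solution to \eqref{EE}. Every positive supersolution in $\RN$ lies above $V$, and \eqref{pointwise} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.ell}(a), $V_R$ increases with $R$ and lies below every positive supersolution in $\RN$. On a fixed ball and for large $R$, it solves $-\Delta V_R+(q-V_R^{-\lambda})V_R=0$, with a coefficient bounded independently of $R$. The Harnack inequality and interior estimates give the alternative. In the same way, either $w\equiv\infty$ or $w$ is a regular positive solution to $Lw=1$.

If $V$ is finite, then
\[
LV^\lambda=\lambda V^{\lambda-1}LV+(1-\lambda)qV^\lambda+\lambda(1-\lambda)V^{\lambda-2}|\nabla V|^2\ge\lambda.
\]
Hence $\varphi^{m-1}=V^\lambda\ge\lambda G_R1$ for every $R$. If $w$ is bounded, then $\|w\|_\infty^{1/(m-1)}w$ is a supersolution to \eqref{EE} and lies above $V$. This proves \eqref{pointwise}, the remaining cases being trivial.
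\end{proof}

\subsection{Integrability and decay}

The upper bound in \eqref{pointwise} loses a power of $w$. We recover it in measure, by a point selection similar to the doubling lemma of \cite{PQS07}.

\begin{lemma}\label{lem.distrib}
The estimate \eqref{distrib} holds.
\end{lemma}

\begin{proof}
We may assume that $w$ is finite. Fix $R$ and write $f=V_R$. Given $x$ with $f^\lambda(x)>a$, let $z$ be a maximum point of $f^{\lambda/2}-|\cdot-x|$ and set $d:=f^{\lambda/2}(z)$. Then $d\ge f^{\lambda/2}(x)+|z-x|$, so $d^2>a$ and $x\in B(z,d)$. Also $f^{\lambda/2}\le d+|\cdot-z|$. With $M:=3^{2/\lambda}$, it follows that
\[
f\le Mf(z)\quad\text{and}\quad Lf\le Mf(z)d^{-2}\quad\text{in }B(z,2d).
\]
For $\xi\in B(z,d)$, we compare $f$ with $Mf(z)d^{-2}\big(|\cdot-\xi|^2+(2N+1)w\big)$ in $B(\xi,d)$ and obtain
\begin{equation}\label{fw}
f(\xi)\le(2N+1)Mf(z)d^{-2}w(\xi).
\end{equation}
Next, $f+Mf(z)d^{-2}|\cdot-z|^2/(2N)$ is subharmonic in $B(z,2d)$. The mean value of $f$ over $B(z,d/\sqrt M)$ is therefore at least $f(z)/2$. Since $f\le Mf(z)$, we have $f>f(z)/4$ on a fraction at least $1/(4M)$ of this ball. By \eqref{fw}, the set $E:=\{4(2N+1)Mw>a\}$ satisfies
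\[
|B(z,d)|\le4M^{1+N/2}\,|E\cap B(z,d)|.
\]
The balls $B(z,d)$ cover $\{f^\lambda>a\}$ and have bounded radii. Vitali's covering lemma gives $|\{V_R^\lambda>a\}|\le4\cdot5^NM^{1+N/2}|E|$, and we let $R\to\infty$.
\end{proof}

The next lemma is essentially contained in \cite{BB12}. We include a proof for our normalization. Here $L$ is the self-adjoint operator associated with the closure of the form $\mathcal{Q}(f)=\int(|\nabla f|^2+qf^2)\,dx$ on $C_c^\infty(\RN)$.

\begin{lemma}\label{lem.compact}
The operator $L$ has compact resolvent if and only if $w(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $w$ vanish at infinity. For $f\in C_c^\infty(\RN)$,
\[
\mathcal{Q}(f)=\int\frac{f^2}{w}\,dx+\int w^2\Big|\nabla\frac fw\Big|^2dx.
\]
Bounded subsets of the form domain thus have uniformly small tails in $L^2$, and Rellich's theorem gives the compactness.

Conversely, let the resolvent be compact and let $w_1$ be the torsion function of $L+1$, so that $0<w_1\le1$ and $Lw_1=1-w_1$. Let $|x_j|\to\infty$ and $\eta_j:=\eta(\cdot-x_j)$, where $\eta\in C_c^\infty(\RN)$ equals $1$ on $B_1$. Then
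\[
\mathcal{Q}(\eta_jw_1)=\int\big(\eta_j^2w_1(1-w_1)+w_1^2|\nabla\eta_j|^2\big)\,dx
\]
is bounded. Since $\eta_jw_1$ tends to zero weakly in $L^2$, it does so strongly. As $-\Delta w_1\le1$, the mean value inequality on $B(x_j,d)$ gives $\limsup_j w_1(x_j)\le d^2$ for each $d\in(0,1)$. Hence $w_1$ vanishes at infinity. Since $(L+1)(1-w_1)=q\ge0$, the strong maximum principle gives $\max w_1<1$, and then $w\le w_1/(1-\max w_1)$.
\end{proof}

\subsection{Power weights}

\begin{proposition}\label{prop.tail}
Let $q=|x|^\sigma$ with $\sigma>0$. Then $w\le C(1+|x|)^{-\sigma}$, and $V\in C^2(\RN)$ is radially symmetric and non-increasing. Writing $V(x)=|x|^{-\sigma/\lambda}Y(y)$, with $y$ as in \eqref{ybg}, we have
\begin{equation}\label{Yasym}
Y(y)=1+O(y^{-2}),\qquad Y'(y)=O(y^{-2})\qquad\text{as }y\to\infty.
\end{equation}
In particular, \eqref{tail} holds.
\end{proposition}

\begin{proof}
\textbf{Step 1. Decay and monotonicity.} For $f:=(a^2+|x|^2)^{-\sigma/2}$,
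\[
\frac{Lf}{f}=|x|^\sigma+\sigma\,\frac{N(a^2+|x|^2)-(\sigma+2)|x|^2}{(a^2+|x|^2)^2}.
\]
This is positive if $(\sigma+2)|x|^2\le a^2$. Elsewhere it is at least $(a^2/(\sigma+2))^{\sigma/2}-\sigma(\sigma+2)a^{-2}$, which is positive for large $a$. Since $Lf\to1$ at infinity, $\inf Lf>0$, and so $w\le Cf$. By \eqref{pointwise}, $V$ is bounded and vanishes at infinity. It is of class $C^2$ by Schauder theory and radial by the uniqueness of $V_R$.

Suppose that its radial derivative is positive at some radius $\varrho$. Then $V$ has a local minimum at some $x_0$ and a local maximum at some $x_1$, with $|x_0|<\varrho<|x_1|$ and $V(x_0)<V(x_1)$. Eq.~\eqref{EE} gives $|x_1|^\sigma V^\lambda(x_1)\le1\le|x_0|^\sigma V^\lambda(x_0)$, a contradiction.

\medskip
\noindent\textbf{Step 2. Barriers.} On radial functions, $|x|^{-\sigma}\Delta=\partial_y^2+ny^{-1}\partial_y$ with $n:=(2N-2+\sigma)/(\sigma+2)$. The function $|x|^{-\sigma/\lambda}$ is a multiple of $y^{-\vartheta}$ with $\vartheta:=2\sigma/(\lambda(\sigma+2))$, and $n-2\vartheta=2b$. Thus, for $g=|x|^{-\sigma/\lambda}Z(y)$,
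\begin{equation}\label{Yeq}
\begin{gathered}
Lg-g^{1/m}=|x|^{\sigma-\sigma/\lambda}\big(Z-Z^{1/m}-\mathcal{M}Z\big),\\
\mathcal{M}Z:=Z''+\frac{2b}{y}Z'+\frac{\vartheta(\vartheta+1-n)}{y^2}Z.
\end{gathered}
\end{equation}
Take $Z=\phi_+^j$, where $\phi=1\pm\Lambda y^{-2}$, $\Lambda>0$ and $j:=2/\lambda>2$. Note that $j/m=j-2$. Where $\phi>0$,
\[
Z-Z^{1/m}=\pm\Lambda y^{-2}\phi^{j-2}(1+\phi),\qquad
|\mathcal{M}Z|\le C_1y^{-2}\phi^{j-2}\max\{1,\phi\}^2,
\]
with $C_1>0$ independent of $\Lambda$.

With the plus sign and $\Lambda\ge2C_1$, the function $g$ is a supersolution in $\{y^2\ge2C_1\}$, because $C_1\phi\le\Lambda$ there. For large $\Lambda$, it exceeds $V$ on $\{y^2=2C_1\}$. Lemma~\ref{lem.ell}(a) in annuli gives $V_R\le g$, and hence $V\le g$, in this region.

With the minus sign and $\Lambda\ge C_1$, the function $g\in C^2(\RN)$ is a subsolution which vanishes at infinity. For each constant $\delta>0$, Lemma~\ref{lem.ell}(c) shows that $(g^\lambda-\delta^\lambda)_+^{1/\lambda}$ is a compactly supported subsolution. It lies below $V$ by Lemma~\ref{lem.ell}(a), so $g\le V$. The two bounds give $Y=1+O(y^{-2})$.

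\medskip
\noindent\textbf{Step 3. The derivative.} By the mean value theorem, each interval $[y,y+1]$ contains a point where $Y'=O(y^{-2})$. By \eqref{Yeq}, $(y^{2b}Y')'=O(y^{2b-2})$. Integrating from that point proves \eqref{Yasym}.
\end{proof}

\section{Convergence}\label{sec.conv}

We now apply Lemma~\ref{lem.pot} to two families of subsolutions. The first one identifies the limit.

\begin{proof}[Proof of Theorems~\ref{th.stat} and~\ref{th.conv}]
\textbf{Step 1. Local convergence.} By Lemma~\ref{lem.basic}, $v(t)$ increases to a limit $v_\infty\le\varphi$. Fix $R$. The function $Gu_0$ is positive and lower semicontinuous, so $V_R\le\tau(t_0)Gu_0$ for large $t_0$. Lemma~\ref{lem.pot} gives
\[
v_\infty^m\ge\tau(t)\int_t^\infty u^m(t')\,dt'\ge\frac{\tau(t)}{\tau(t+t_0)}V_R.
\]
Letting $t\to\infty$ and $R\to\infty$, we find $v_\infty=\varphi$. Since $v(t)$ is lower semicontinuous, Dini's argument shows that the convergence is locally uniform, also when $\varphi\equiv\infty$.

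\medskip
\noindent\textbf{Step 2. Uniqueness of the profile.} Let $w$ be bounded and let $\tilde\varphi$ be a non-trivial bounded stationary solution. By Proposition~\ref{prop.class}, $\tilde\varphi/\tau(t+1)$ is a minimal solution, so $\tilde\varphi=\varphi$ by Step~1. Together with Section~\ref{sec.stat}, this proves Theorem~\ref{th.stat}. The same argument applies whenever $\tilde\varphi^m=o(h)$.

\medskip
\noindent\textbf{Step 3. The equivalences.} Clearly (a) implies (b). If (b) holds, the limit is $\varphi$ by Step~1, so $\varphi\in L^r(\RN)$. For $r=\infty$, the function $\varphi$ also vanishes at infinity, because each $v(t)$ has compact support. Then (c) follows from $\lambda w\le\varphi^{m-1}$.

Assume (c). If $r<\infty$, then $\varphi\in L^r(\RN)$ by \eqref{distrib}, and (a) follows by dominated convergence. If $r=\infty$, then $\varphi$ is bounded and vanishes at infinity by \eqref{pointwise}, and (a) follows from Step~1 and $0\le v\le\varphi$.

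The statement on the resolvent is Lemma~\ref{lem.compact}. For $q=|x|^\sigma$ with $\sigma>0$, the range \eqref{opt.range} follows from \eqref{tail} and \eqref{pointwise}. For $\sigma=0$, we have $w\equiv1$ and (c) fails.
\end{proof}

The second family is obtained by removing from $V_R$ the contribution of the set where $T$ is large.

\begin{proof}[Proof of Theorem~\ref{th.rate}]
\textbf{Step 1. The lower bound.} Since $\tau(T)=V/Gu_0$, the second bound in \eqref{upper} reads
\begin{equation}\label{arrival}
v^{m-1}(t)\le(t/T)^{1/m}\varphi^{m-1}.
\end{equation}
On $\{T\ge\eps^{-m}t\}$ we thus have $\varphi^{m-1}-v^{m-1}(t)\ge(1-\eps)\varphi^{m-1}$. This gives the first inequality in \eqref{rate}.

\medskip
\noindent\textbf{Step 2. A subsolution.} Set
\[
A:=\{T\ge t_0\}=\{\tau(t_0)Gu_0\le V\},\qquad \Phi_R:=G_R\big(V_R^{1/m}\ind_A\big).
\]
Then $0\le\Phi_R\le V_R$, and $\Phi_R$ increases to a function $\Phi\le V$. For $n>R$, let $g_n:=\tau(t_0)G_n(\min\{u_0,n\})$ and $E_n:=\{g_n>V\}$. On $E_n$ we have $G_R(V_R^{1/m}\ind_{E_n})\le V_R\le g_n$. By Lemma~\ref{lem.ell}(b), $G_R(V_R^{1/m}\ind_{E_n})\le g_n$ in all of $B_R$. The sets $E_n$ increase to $\RN\setminus A$, and therefore
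\[
V_R-\Phi_R\le\tau(t_0)Gu_0.
\]
For $\delta>0$, Lemma~\ref{lem.ell}(c) now shows that
\[
\Xi:=\big(V_R^\lambda-(\Phi_R+\delta)^\lambda\big)_+^{1/\lambda}
\]
is a subsolution with compact support in $B_R$ and that $\Xi\le\tau(t_0)Gu_0$. We apply Lemma~\ref{lem.pot} at the time $t_1:=\eps^mt$, and let $\delta\to0$ and $R\to\infty$. With $Z:=\tau(t_1)\int_{t_1}^\infty u^m\,dt'$, we obtain
\begin{equation}\label{Zlow}
Z^\lambda\ge\Big(1+\frac{t_0}{t_1}\Big)^{-1/m}\big(\varphi^{m-1}-\Phi^\lambda\big)\ge\varphi^{m-1}-\Phi^\lambda-\frac{t_0}{t_1}\varphi^{m-1}.
\end{equation}

\medskip
\noindent\textbf{Step 3. From the potential to the solution.} We have $v\le v(t)$ on $(t_1,t)$ and $v\le\varphi$ on $(t,\infty)$. Since $\tau(t_1)/\tau(t)=\eps^{1/\lambda}$, this gives
\[
Z^\lambda\le\big[(1-\eps^{1/\lambda})v^m(t)+\eps^{1/\lambda}\varphi^m\big]^\lambda\le(1-\eps)v^{m-1}(t)+\eps\varphi^{m-1}.
\]
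For the last inequality, note that the middle expression is a convex function of $v^{m-1}(t)\in[0,\varphi^{m-1}]$, and that equality holds at both endpoints. Combining this with \eqref{Zlow}, we find
\begin{equation}\label{pw.rate}
(1-\eps)\big(\varphi^{m-1}-v^{m-1}(t)\big)\le\Phi^\lambda+\frac{t_0}{\eps^mt}\varphi^{m-1}\quad\text{in }\RN.
\end{equation}

\medskip
\noindent\textbf{Step 4. The norm of $\Phi^\lambda$.} Let $k<\infty$ and $a:=\lambda k\ge1$. By \eqref{kato} with $g=1$,
\[
L\Phi_R^a\le a\Phi_R^{a-1}V_R^{1/m}\ind_A\le aV^{a-\lambda}\ind_A\quad\text{in }B_R.
\]
We test this inequality with $G_R1$, which is at most $V^\lambda/\lambda$ by \eqref{pointwise}. Since $\Phi_R^a\in H_0^1(B_R)$, we get
\[
\int_{B_R}\Phi_R^a\,dx\le k\int_AV^a\,dx=k\rho_k(t_0)^k.
\]
Hence $\|\Phi^\lambda\|_k\le k^{1/k}\rho_k(t_0)$. For $k=\infty$, this bound follows from Lemma~\ref{lem.ell}(b) with the constant $g=\|V\ind_A\|_\infty$, which we may assume finite. Now \eqref{pw.rate} gives the second inequality in \eqref{rate}.

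\medskip
\noindent\textbf{Step 5. Relative error.} If $v(t)\ge\varphi/2$ in $\RN$ for some $t$, then $T$ is bounded by \eqref{arrival}. Conversely, if $t_0>\sup T$, then $\Phi=0$ and \eqref{pw.rate} gives $\|1-v(t)/\varphi\|_\infty=O(1/t)$.
\end{proof}

\section{Sharp estimates for power weights}\label{sec.power}

Throughout this section, $q=|x|^\sigma$ with $\sigma>0$. By \eqref{EE}, the substitution $v=\varphi\psi$ turns \eqref{eq2} into
\begin{equation}\label{eq.psi}
\mathcal{N}\psi:=\partial_s\psi-\mathcal{L}\psi^m+\psi^m-\psi=0,\qquad
\mathcal{L}f:=\varphi^{-m-1}\operatorname{div}\big(\varphi^{2m}\nabla f\big).
\end{equation}
We use the radial variable $\ell:=\int_0^{|x|}\varphi^{-(m-1)/2}(\varrho)\,d\varrho$, and primes now denote derivatives with respect to $\ell$. On radial functions,
\[
\mathcal{L}f=f''+\frac{\mu'}{\mu}f',\qquad \mu:=|x|^{N-1}\varphi^{(3m+1)/2}.
\]
We have $d\ell/dy=Y^{-\lambda/2}$, and $\mu$ is a multiple of $y^{2b}Y^{(3m+1)/(2m)}$. Hence, by \eqref{Yasym},
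\begin{equation}\label{mu}
\ell=y+O(1),\qquad \frac{\mu'}{\mu}=\frac{2b}{\ell}+O(\ell^{-2})\qquad\text{as }\ell\to\infty.
\end{equation}

The barriers involve two radial functions $F,S\in C^2(\RN)$, defined by the linear problems
\begin{equation}\label{FS}
\mathcal{L}F=\lambda^2F,\quad F(0)=1,\qquad\qquad \mathcal{L}S+2KS'=\frac1m,\quad S(0)=0,
\end{equation}
where $K:=F'/F$. Since $(\mu F')'=\lambda^2\mu F$ and $(\mu F^2S')'=\mu F^2/m$, both functions are non-decreasing.

\begin{lemma}\label{lem.FS}
Let $\kappa:=1/(2(m-1))$. As $\ell\to\infty$,
\[
K=\lambda-\frac b\ell+O(\ell^{-2}),\qquad S'=\kappa+O(\ell^{-2}).
\]
In particular, $S=\kappa\ell+O(1)$, and $F$ lies between two positive multiples of $(1+y)^{-b}e^{\lambda y}$.
\end{lemma}

\begin{proof}
If $d'+a(\ell)d=O(\ell^{-2})$ and $\liminf_{\ell\to\infty}a(\ell)>0$, then variation of constants gives $d=O(\ell^{-2})$. Now $K'+K^2+(\mu'/\mu)K=\lambda^2$. By \eqref{mu}, the function $K_0:=\lambda-b/\ell$ solves this equation up to $O(\ell^{-2})$. Since $K\ge0$, the observation applies to $d=K-K_0$ with $a=K+K_0+\mu'/\mu$. It then applies to $d=S'-\kappa$ with $a=2K+\mu'/\mu=2\lambda+O(\ell^{-2})$, because $2\lambda\kappa=1/m$.
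\end{proof}

The function $e^{-\lambda s}F$ solves the linearization of \eqref{eq.psi} at $\psi=1$. Multiplying it by a power of $s+S$ preserves this property up to a relative error which is integrable in time. The exponent $\gamma$ is the one which also gives the correct speed at the free boundary.

\begin{lemma}\label{lem.barrier}
Define
\[
\zeta_\pm:=e^{-\lambda s\pm s^{-1/2}}F\,(s+S)^\gamma,\qquad v_\pm:=\varphi\,(1-\zeta_\pm)_+^{1/(m-1)}.
\]
There is $s_0>1$ such that $v_+$ is a weak supersolution and $v_-$ is a weak subsolution to \eqref{eq2} in $[s_0,\infty)\times\RN$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_\pm$ and $\psi=(1-\zeta)_+^{1/(m-1)}$. In $\{\zeta<1\}$, a direct computation gives
\begin{equation}\label{Npsi}
\begin{split}
(m-1)\psi^{m-2}\mathcal{N}\psi&=-\partial_s\zeta+(1-\zeta)\big[m\mathcal{L}\zeta-(m-1)\zeta\big]-\frac{(\zeta')^2}{\lambda}\\
&=-\zeta\big[(1-\zeta)P+\zeta Q\big],
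\end{split}
\end{equation}
where
\[
P:=\frac{\partial_s\zeta-m\mathcal{L}\zeta}{\zeta}+m-1,\qquad
Q:=\frac{\partial_s\zeta}{\zeta}+\frac1\lambda\Big(\frac{\zeta'}{\zeta}\Big)^2.
\]
Set $\omega:=\mp s^{-3/2}/2$. By \eqref{FS},
\begin{gather*}
\frac{\partial_s\zeta}{\zeta}=-\lambda+\omega+\frac{\gamma}{s+S},\qquad \frac{\zeta'}{\zeta}=K+\frac{\gamma S'}{s+S},\\
\frac{m\mathcal{L}\zeta}{\zeta}=m\lambda^2+\frac{\gamma}{s+S}+m\gamma(\gamma-1)\frac{(S')^2}{(s+S)^2}.
\end{gather*}
Since $\lambda+m\lambda^2=m-1$ and $S'$ is bounded, $P=\omega+O(s^{-2})$ uniformly in $x$.

The function $Q-\omega$ is bounded, so $\zeta(Q-\omega)=O(s^{-2})$ where $\zeta\le s^{-2}$. It remains to consider the region $s^{-2}\le\zeta\le1$. By Lemma~\ref{lem.FS},
\begin{equation}\label{logzeta}
\ln\zeta=\lambda(\ell-s)+O\big(\ln(s+\ell)\big),\quad s\ge2,
\end{equation}
so $\ell=s+O(\ln s)$ in this region. Using Lemma~\ref{lem.FS} again, we find there that
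\[
Q-\omega=\frac{\gamma(1+2\kappa)}{s+S}-\frac{2b}{\ell}+O(s^{-2})
=\frac1s\Big[\frac{\gamma(1+2\kappa)}{1+\kappa}-2b\Big]+O\Big(\frac{\ln s}{s^2}\Big).
\]
The bracket vanishes by \eqref{ybg}, since $(1+2\kappa)/(1+\kappa)=2m/(2m-1)$. Altogether, \eqref{Npsi} becomes
\[
(m-1)\psi^{m-2}\mathcal{N}\psi=\zeta\Big[\pm\frac1{2s^{3/2}}+O\Big(\frac{\ln s}{s^2}\Big)\Big]\quad\text{in }\{\zeta<1\},
\]
which has the required sign for large $s$.

Finally, $\partial_s\zeta<0$ for large $s$, so $\{\zeta=1\}$ is a $C^1$ hypersurface. The functions $v_\pm$ and $\nabla v_\pm^m$ are continuous and vanish on it. Integration by parts produces no term on this hypersurface, and the inequalities hold weakly in the whole space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.power}]
\textbf{Step 1. Comparison from below.} Let $u_0$ be any initial condition. The function $v_-(s_0)$ has compact support and is strictly smaller than $\varphi$. By Theorem~\ref{th.conv}, there is $t_1$ with $v(t_1)>v_-(s_0)$ on this support. By compactness, $\tau(t_1)u_R(t_1)\ge v_-(s_0)$ for all large $R$. On any bounded time interval, the support of $v_-$ stays in $B_R$ if $R$ is large. Since \eqref{eq2} is autonomous, comparison in $B_R$ yields a shift $s_-\in\mathbb{R}$ such that
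\[
v(t)\ge v_-\big(\ln\tau(t)+s_-\big),\quad t\ge t_1.
\]

\medskip
\noindent\textbf{Step 2. Comparison from above.} Let $u_0$ be bounded with compact support. Then $u_0\le\varphi/\tau(t_0)$ for some $t_0>0$, and hence $u(t)\le\varphi/\tau(t+t_0)$. Thus $v(1)/\varphi$ has compact support and supremum less than $1$. Since $\zeta_+(s)\to0$ locally uniformly as $s\to\infty$, we have $v(1)\le v_+(s_1)$ for some $s_1\ge s_0$. Comparison with each $u_R$ yields a shift $s_+\in\mathbb{R}$ such that
\[
v(t)\le v_+\big(\ln\tau(t)+s_+\big),\quad t\ge1.
\]

\medskip
\noindent\textbf{Step 3. Conclusion.} Let $s=\ln\tau(t)$ be large, so that $e^{-\lambda s}=[(m-1)t]^{-1/m}$. Where $\ell\le2s$, the quantity $s+s_\pm+S$ is comparable to $\ln t$. By Lemma~\ref{lem.FS}, $\zeta_\pm(s+s_\pm)$ then lies between two positive multiples of $\mathcal{E}(t)$. Where $\ell>2s$, both $\zeta_\pm(s+s_\pm)$ and $\mathcal{E}(t)$ tend to infinity uniformly as $t\to\infty$, by \eqref{logzeta} and \eqref{mu}. All the positive parts therefore vanish in that region for large $t$. This proves \eqref{twosided}.
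\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.power}]
Let $\mathcal{R}(t)$ be the radius at which $y=\ln t/(m-1)$, and fix $\eps\in(0,1)$. There is $\delta>0$ such that, for large $t$, we have $\mathcal{E}\le t^{-\delta}$ for $|x|\le(1-\eps)\mathcal{R}(t)$ and $\mathcal{E}\ge t^\delta$ for $|x|\ge(1+\eps)\mathcal{R}(t)$. For finite $r$, \eqref{twosided} then gives
\[
\int_{|x|>(1+\eps)\mathcal{R}(t)}\varphi^r\,dx\le\|v(t)-\varphi\|_r^r\le\int_{|x|>(1-\eps)\mathcal{R}(t)}\varphi^r\,dx+Ct^{-r\delta}\|\varphi\|_r^r,
\]
and the analogous bounds hold for $r=\infty$. The first statement follows from \eqref{tail}, by letting $t\to\infty$ and then $\eps\to0$. The second one is \eqref{twosided} for bounded $x$.

On the boundary of $\{u(t)>0\}$, \eqref{twosided} forces $1/C\le\mathcal{E}\le1/c$, that is,
\[
\lambda y-b\ln(1+y)=\frac{\ln t}{m}-\gamma\ln\ln t+O(1).
\]
Hence $\ln(1+y)=\ln\ln t+O(1)$, and the third statement follows from $\gamma-b=\lambda b$. The upper bounds on the error use only the lower bound in \eqref{twosided} and $v\le\varphi$, so they hold for every initial condition.
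\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP82} D.~G. Aronson, M.~G. Crandall and L.~A. Peletier, Stabilization of solutions of a degenerate nonlinear diffusion problem, \emph{Nonlinear Anal.} 6 (1982), 1001--1022.

\bibitem{AP81} D.~G. Aronson and L.~A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, \emph{J. Differential Equations} 39 (1981), 378--412.

\bibitem{BC81} Ph. B\'enilan and M.~G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BSV15} M. Bonforte, Y. Sire and J.~L. V\'azquez, Existence, uniqueness and asymptotic behaviour for fractional porous medium equations on bounded domains, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 5725--5767.

\bibitem{BV15} M. Bonforte and J.~L. V\'azquez, A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 317--362.

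\bibitem{BR17} L. Brasco and B. Ruffini, Compact Sobolev embeddings and torsion functions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 817--843.

\bibitem{BK92} H. Brezis and S. Kamin, Sublinear elliptic equations in $\mathbb{R}^n$, \emph{Manuscripta Math.} 74 (1992), 87--106.

\bibitem{BO86} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986), 55--64.

\bibitem{BB12} D. Bucur and G. Buttazzo, On the characterization of the compact embedding of Sobolev spaces, \emph{Calc. Var. Partial Differential Equations} 44 (2012), 455--475.

\bibitem{DQZ20} Y. Du, F. Quir\'os and M. Zhou, Logarithmic corrections in Fisher-KPP type porous medium equations, \emph{J. Math. Pures Appl.} 136 (2020), 415--455.

\bibitem{G20} A. G\'arriz, Propagation of solutions of the porous medium equation with reaction and their travelling wave behaviour, \emph{Nonlinear Anal.} 195 (2020), 111736.

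\bibitem{GT01} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GMV19} G. Grillo, M. Muratori and J.~L. V\'azquez, The porous medium equation on Riemannian manifolds with negative curvature: the superquadratic case, \emph{Math. Ann.} 373 (2019), 119--153.

\bibitem{IL26} R.~G. Iagar and Ph. Lauren\c{c}ot, Convergence to self-similarity for a degenerate parabolic equation with fast-growing spatially-dependent absorption, arXiv:2606.16430.

\bibitem{IM25} R.~G. Iagar and D.-R. Munteanu, A porous medium equation with spatially inhomogeneous absorption. Part II: Large time behavior, arXiv:2508.11046.

\bibitem{IM26} R.~G. Iagar and D.-R. Munteanu, A porous medium equation with dominating weighted absorption: three types of self-similar solutions, arXiv:2609.20397.

\bibitem{KR04} S. Kamin and P. Rosenau, Convergence to the travelling wave solution for a nonlinear reaction-diffusion equation, \emph{Rend. Lincei Mat. Appl.} 15 (2004), 271--280.

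\bibitem{N80} W.~I. Newman, Some exact solutions to a non-linear diffusion problem in population genetics and combustion, \emph{J. Theoret. Biol.} 85 (1980), 325--334.

\bibitem{P82} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, \emph{Nonlinear Anal.} 6 (1982), 175--187.

\bibitem{PQS07} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.

\bibitem{PV93} M.~M. Porzio and V. Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 103 (1993), 146--178.

\bibitem{S83} B. Simon, Some quantum operators with discrete spectrum but classically continuous spectrum, \emph{Ann. Physics} 146 (1983), 209--220.

\bibitem{Va07} J.~L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford Univ. Press, 2007.

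\bibitem{Ve17} I.~E. Verbitsky, Sublinear equations and Schur's test for integral operators, arXiv:1709.02856.

\end{thebibliography}

\end{document}
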